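\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Ksn}{\mathcal{K}_e^n}
\newcommand{\Kcn}{\mathcal{K}_c^n}
\newcommand{\Knull}{\mathcal{K}_{(o)}^n}
\newcommand{\rat}{\mathcal{I}}
\newcommand{\dcura}{\widetilde{\mathrm{C}}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

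\begin{document}

\title[Subspace concentration without symmetry]{Asymptotically sharp subspace concentration for dual curvature measures without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the proportion $\rat$ of the $q$-th dual curvature measure of a convex body $K\subset\R^n$ that lies in a $k$-dimensional subspace. If $K$ is centered and $k<q\le n$, then $\rat\le k/q$ or $(\rat-k/q)^2\le\frac{n-q}{q}\,\rat(1-\rat)$, and no smaller bound depending only on $k/n$ and $q/n$ is valid. We also obtain asymptotically sharp bounds for centered bodies when $q>n$, and for every position of the origin when $q<n$. The inequalities of the symmetric case fail for centered bodies in every dimension $n\ge3$, contrary to a suggestion of Eller and Henk.
\end{abstract}
\maketitle

\section{Introduction}

A convex body is a compact convex subset of $\R^n$ with interior points. We write $\Knull$ for the class of bodies having the origin as an interior point and $\Ksn$ for the origin-symmetric ones. The class $\Kcn$ consists of the centered bodies, whose centroid $c(K)$ is the origin. The symbols $\ip{\cdot}{\cdot}$, $|\cdot|$ and $\sph^{n-1}$ stand for the Euclidean inner product, norm and unit sphere, and $\haus^j$ for the $j$-dimensional Hausdorff measure.

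Let $\rho_K(x)=\max\{\rho>0:\rho x\in K\}$ be the radial function of $K\in\Knull$. Huang, Lutwak, Yang and Zhang \cite{HLYZ} defined the $q$-th dual curvature measure of $K$ by
\[
 \dcura_{K,q}(\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q\dint\haus^{n-1}(u),\qquad \eta\subseteq\sph^{n-1}\text{ Borel}.
\]
Here $\alpha_K^*(\eta)$ is the set of unit vectors $u$ for which $K$ has an outer unit normal in $\eta$ at $\rho_K(u)u$. For $q=n$ this is the cone-volume measure. The \emph{dual Minkowski problem} asks which measures arise in this way. For $q<0$ it was solved by Zhao \cite{Zhao17}. For $q>0$ the known answers are governed by the ratios
\[
 \rat(\mu,L)=\frac{\mu(\sph^{n-1}\cap L)}{\mu(\sph^{n-1})}.
\]
In the statements below, $L$ is a linear subspace of dimension $k\in\{1,\dots,n-1\}$.

\begin{known}[\cite{HLYZ,BHP,Zhao18,BLYZZ}]\label{thm:A}
For $0<q<n$, a non-zero finite even Borel measure $\mu$ on $\sph^{n-1}$ equals $\dcura_{K,q}$ for some $K\in\Ksn$ if and only if $\rat(\mu,L)<\min\{k/q,1\}$ for all $L$.
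\end{known}

The even problem for $q=n$ was settled in \cite{BLYZ}. For larger indices Henk and Pollehn found the following obstruction.

\begin{known}[\cite{HP}]\label{thm:B}
If $K\in\Ksn$ and $q\ge n+1$, then $\rat(\dcura_{K,q},L)<(k+q-n)/q$.
\end{known}

For cone-volume measures, symmetry can be replaced by a condition on the centroid. This is due to Henk and Linke \cite{HL} for polytopes and to B\"or\"oczky and Henk in general.

\begin{known}[\cite{BH}]\label{thm:C}
If $K\in\Kcn$, then $\rat(\dcura_{K,n},L)\le k/n$.
\end{known}

Shan \cite{Shan} and B\"or\"oczky, Mui and Zhang \cite{BMZ} recently extended Theorem~\ref{thm:A} to bodies invariant under an orthogonal group without non-zero fixed points. For $q\ne n$ and bodies with no symmetry at all, the closest earlier result is that of Eller and Henk.

\begin{known}[\cite{EH}]\label{thm:D}
Let $K\in\Knull$ and $\gamma\in(0,1]$ satisfy $\gamma(-K)\subseteq K$. If $k+1<q\le n$ or $q>n+1$, then
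\[
 \rat(\dcura_{K,q},L)\le 1-\frac{2\gamma}{1+\gamma}\cdot\frac{\min\{q,n\}-k}{q}.
\]
\end{known}

For centered bodies one may take $\gamma=1/n$, and the resulting bound tends to $1$ as $n$ grows. On the basis of numerical experiments, Eller and Henk suggested that centered bodies obey the same inequalities as symmetric ones. We show that they do not, and we determine the law that they obey instead.

Our upper bound applies to all $K\in\Knull$. The position of the origin enters through
\[
 \theta(K)=\max\{\theta\in[0,1]:0\in\theta\,c(K)+(1-\theta)K\}\in(0,1],
\]
which equals $1$ precisely for centered bodies. For $k,m>0$ and $s\ge(k+m)^2$, let $\Phi(k,m,s)$ be the largest $t\in(0,1)$ such that
\begin{equation}\label{eq:Phi}
 \frac{k^2}{t}+\frac{m^2}{1-t}\le s.
\end{equation}
Explicitly,
\[
 \Phi(k,m,s)=\frac{s+k^2-m^2+\sqrt{(s-(k+m)^2)(s-(k-m)^2)}}{2s}.
\]

\begin{theo}\label{thm:main}
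Let $K\in\Knull$ and let $L\subset\R^n$ be a proper subspace of dimension $k\geq1$. Then
\[
 \rat(\dcura_{K,q},L)\le
 \begin{cases}
  \Phi\bigl(k,\,q-k,\,nq/\theta(K)\bigr), & k<q\le n,\\[1ex]
  \Phi\bigl(k,\,n-k-1,\,nq/\theta(K)\bigr), & q>n,\ k\le n-2.
 \end{cases}
\]
\end{theo}

For $q\le k$ there is no bound below $1$, by Theorem~\ref{thm:A}. Taking $\theta(K)=1$ in the first case gives the following.

\begin{corollary}\label{cor:centered}
Let $K\in\Kcn$ and $k=\dim L<q\le n$. Then $\rat=\rat(\dcura_{K,q},L)$ satisfies
\[
 \rat\le\frac kq\qquad\text{or}\qquad\Bigl(\rat-\frac kq\Bigr)^2\le\frac{n-q}{q}\,\rat\,(1-\rat).
\]
\end{corollary}

At $q=n$ this is the inequality of Theorem~\ref{thm:C}. For centered bodies, Theorem~\ref{thm:main} improves Theorem~\ref{thm:D} with $\gamma=1/n$ whenever $k+2\le q\le n$, and whenever $q>n+1$ and $k\le n-4$. In the other cases the earlier bound can be the better one.

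The function $\Phi$ describes the true worst case. Let $S_\theta(n,k,q)$ be the supremum of $\rat(\dcura_{K,q},L)$ over all $K\in\Knull$ with $\theta(K)\ge\theta$ and all $k$-dimensional $L$.

\begin{theo}\label{thm:sharp}
Let $n\to\infty$, $k/n\to\kappa\in(0,1)$ and $q/n\to\sigma\in(\kappa,\infty)$.
\begin{enumerate}
\item[i)] If $\sigma<1$, then $S_\theta(n,k,q)\to\Phi(\kappa,\sigma-\kappa,\sigma/\theta)$ for every $\theta\in(0,1]$. For integer $q$ the limit is approached by simplices.
\item[ii)] If $\sigma\ge1$, then $S_1(n,k,q)\to\Phi(\kappa,1-\kappa,\sigma)$.
\end{enumerate}
\end{theo}

Thus Corollary~\ref{cor:centered} is the strongest inequality depending only on $k/n$ and $q/n$. For example, take $k=n/4$ and $q=n/2$. The concentration is below $\frac12$ for symmetric bodies, while its supremum over centered bodies tends to $\frac12+\frac1{2\sqrt2}\approx0.854$. The failure of the symmetric bounds does not require high dimensions.

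\begin{theo}\label{thm:fail}
Let $n\ge3$.
\begin{enumerate}
\item[i)] If $1\le k<q\le n-1$, then $S_1(n,k,q)>k/q$.
\item[ii)] If $2\le k\le n-1$ and $q>n$, then $S_1(n,k,q)>(k+q-n)/q$.
\end{enumerate}
\end{theo}

We do not determine $S_1(n,k,q)$ in a fixed dimension. Theorem~\ref{thm:fail} also leaves open the range $n-1<q<n$, and the case $k=1$ for $q>n$. For a single direction and integer $q\le n$, however, we find the exact constant.

\begin{theo}\label{thm:atom}
Let $n\ge2$, $K\in\Kcn$, $u\in\sph^{n-1}$ and $q\in\{1,\dots,n\}$. Then
\[
 \dcura_{K,q}(\{u\})\le\frac{n+1-q}{n+1}\,\dcura_{K,q}(\sph^{n-1}),
\]
and the constant cannot be lowered.
\end{theo}

For $q=n$ this is a known case of the affine subspace concentration inequality, see \cite{FHK,EF}.

The arguments of \cite{BH,EH} estimate the radial derivative of a section function. For $q\ne n$ that function need not be log-concave, and we proceed differently. We write $|x|^{q-n}$ as an average of weights that are constant on parallel flats. To each slice of $K$ by such a flat we attach two sizes, and the Brunn--Minkowski inequality refines to an inequality for this pair. We apply the refinement once with Lebesgue measure and once with the weight. The two estimates contain reciprocal quantities, and combining them produces \eqref{eq:Phi}. The flats have dimension less than $q$, which causes a loss. For $q<n$ we remove the loss by passing to Cartesian powers of $K$.

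Section~\ref{sec:prelim} fixes notation and recalls the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and the other three theorems in Section~\ref{sec:lower}.

\section{Preliminaries and Notation}\label{sec:prelim}

Our reference for convex bodies is \cite{Sch}. We write $\vol$ for volume in the relevant ambient space, $h_K$ for the support function, and $K|L$ for the orthogonal projection of $K$ onto $L$. For a convex body $C\subset\R^d$ and a non-empty compact convex set $D\subset\R^d$ put
\[
 W(C,D)=\lim_{\eps\downarrow0}\frac{\vol(C+\eps D)-\vol(C)}{\eps}.
\]
This is $d$ times a mixed volume. Hence it is non-negative, monotone and Minkowski linear in $D$, and
\begin{equation}\label{eq:W}
 \vol(C+\eps D)\ge\vol(C)+\eps W(C,D),\qquad\eps>0.
\end{equation}

We use the Pr\'ekopa--Leindler inequality in the following form. Let $0<\lambda<1$, and let $F,G,H\ge0$ be integrable on $\R^k$ with $H(x+x')\ge F(x)^{1-\lambda}G(x')^\lambda$ for all $x,x'$. Then
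\begin{equation}\label{eq:PL}
 \int H\ge\Bigl((1-\lambda)^{-k}\int F\Bigr)^{1-\lambda}\Bigl(\lambda^{-k}\int G\Bigr)^{\lambda}.
\end{equation}

The number $\theta(K)$ is invariant under $\mathrm{GL}(n)$, and $\theta(K_1\times K_2)=\min\{\theta(K_1),\theta(K_2)\}$. If $f\ge0$ is concave on $K$, then the definition of $\theta(K)$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
 f(0)\ge\theta(K)f(c(K))\ge\frac{\theta(K)}{\vol(K)}\int_Kf(x)\dint x.
\end{equation}
The function $\Phi$ is continuous, increasing in $s$, and satisfies $\Phi(Nk,Nm,N^2s)=\Phi(k,m,s)$ for $N>0$.

For $K\in\Knull$ and a closed set $\eta\subseteq\sph^{n-1}$, let
\[
 \Gamma=\Gamma(K,\eta)=\{x\ne0:x/|x|\in\alpha_K^*(\eta)\}.
\]
We write $\Gamma(K,L)$ when $\eta=\sph^{n-1}\cap L$. For $q>0$, polar coordinates give (see \cite[Lemma 2.1]{BHP})
\begin{equation}\label{eq:cone}
 \dcura_{K,q}(\eta)=\frac qn\int_{K\cap\Gamma}|x|^{q-n}\dint x.
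\end{equation}
If $D\subseteq K$ is compact and convex with $h_D\le0$ on $\eta$, then for $\eps>0$
\begin{equation}\label{eq:incl}
 K+\eps D\subseteq(K\cap\Gamma)\cup(1+\eps)(K\setminus\Gamma).
\end{equation}
Indeed, $K+\eps D\subseteq(1+\eps)K$. Moreover, if $x\in(K+\eps D)\cap\Gamma$ and $u\in\eta$ is a normal at $\rho_K(x)x$, then $\ip xu\le h_K(u)=\rho_K(x)\ip xu$, so that $x\in K$.

A \emph{weight of order $q>0$} on $\R^n$ is a locally integrable, almost everywhere positive Borel function $\varphi\geq 0$ with $\varphi(tx)=t^{q-n}\varphi(x)$ for $t>0$. We put $\varphi(A)=\int_A\varphi$, so that $\varphi(tA)=t^q\varphi(A)$, and
\[
 \rat_\varphi(K,L)=\frac{\varphi(K\cap\Gamma(K,L))}{\varphi(K)}.
\]
By \eqref{eq:cone}, the weight $|\cdot|^{q-n}$ gives $\rat(\dcura_{K,q},L)$. If $\varphi$ is an integral of weights $\varphi_\omega$ against a positive measure, then $\rat_\varphi(K,L)$ is a weighted mean of the numbers $\rat_{\varphi_\omega}(K,L)$, by Tonelli's theorem. For $T\in\mathrm{GL}(n)$ we have $\Gamma(TK,T^{-\top}L)=T\,\Gamma(K,L)$, and therefore
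\begin{equation}\label{eq:linear}
 \rat_{\varphi\circ T}(K,L)=\rat_\varphi(TK,T^{-\top}L).
\end{equation}
Finally, we set
\[
 \rat_q^*(K,L)=\sup_{T\in\mathrm{GL}(n)}\rat_{|T\cdot|^{q-n}}(K,L)
 =\sup_{T\in\mathrm{GL}(n)}\rat(\dcura_{TK,q},T^{-\top}L).
\]
Clearly $\rat_q^*(K,L)\le S_{\theta(K)}(n,\dim L,q)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

Let $k,m\ge1$ and let $C\subset\R^k\times\R^m$ be a convex body. For $x\in\R^k$ put
\[
 w_C(x)=\vol\bigl(\{z\in\R^m:(x,z)\in C\}\bigr)^{1/m}.
\]
We define two positive numbers $a(C)$ and $b(C)$ by
\[
 \log b(C)=\frac1{\vol(C)}\int_C\log w_C(x)\dint(x,z),\qquad a(C)^k\,b(C)^m=\vol(C).
\]
Both are homogeneous of degree one in $C$. In terms of a uniformly distributed point $(x,z)$ of $C$, the number $k\log a(C)$ is the entropy of $x$, and $m\log b(C)$ is the conditional entropy of $z$.

The next lemma is in the spirit of Knothe's proof of the Brunn--Minkowski inequality \cite{Kn} and of Bonnesen's refinement of that inequality; see \cite{FGR} for related entropy inequalities. We include a short proof.

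\begin{lemma}\label{lem:BM}
For convex bodies $C,D\subset\R^k\times\R^m$,
\[
 \vol(C+D)\ge\bigl(a(C)+a(D)\bigr)^k\bigl(b(C)+b(D)\bigr)^m.
\]
Consequently,
\begin{equation}\label{eq:mink}
 W(C,D)\ge\vol(C)\Bigl(k\,\frac{a(D)}{a(C)}+m\,\frac{b(D)}{b(C)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $p>0$, Jensen's inequality gives
\begin{equation}\label{eq:moment}
 \int_{\R^k}w_C^{\,p}=\int_Cw_C(x)^{p-m}\dint(x,z)\ge\vol(C)\,b(C)^{p-m}=a(C)^k\,b(C)^p.
\end{equation}
Put $a=a(C)+a(D)$, $b=b(C)+b(D)$, $\lambda=a(D)/a$ and $\tau=b(D)/b$. The Brunn--Minkowski inequality in $\R^m$ and the arithmetic-geometric mean inequality show that
\[
 w_{C+D}(x+x')^m\ge\Bigl(\frac{w_C(x)}{1-\tau}\Bigr)^{m(1-\tau)}\Bigl(\frac{w_D(x')}{\tau}\Bigr)^{m\tau}.
\]
If one of the two fibres is empty, this is trivial. So \eqref{eq:PL} applies to
\[
 H=w_{C+D}^m,\qquad F=\Bigl(\frac{w_C}{1-\tau}\Bigr)^{m\frac{1-\tau}{1-\lambda}},\qquad G=\Bigl(\frac{w_D}{\tau}\Bigr)^{m\frac\tau\lambda}.
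\]
By \eqref{eq:moment},
\[
 (1-\lambda)^{-k}\int F\ge a^k\,b^{\,m\frac{1-\tau}{1-\lambda}},\qquad \lambda^{-k}\int G\ge a^k\,b^{\,m\frac\tau\lambda}.
\]
Hence $\vol(C+D)=\int H\ge a^kb^m$. To obtain \eqref{eq:mink}, replace $D$ by $\eps D$ and differentiate at $\eps=0$.
\end{proof}

The following proposition is the core of the proof. Its last step uses the Brunn--Minkowski inequality along the fibres parallel to $L^\perp$, as do \cite{BLYZ,HL,BH}.

\begin{prop}\label{prop:core}
Let $n=k+m+l$ with $k,m,l\ge1$, and write the points of $\R^n$ as $(x,z,y)\in\R^k\times\R^m\times\R^l$. Let $L=\R^k\times\{0\}\times\{0\}$, and let $\varphi$ be a weight of order $q$ that depends only on $y$. Then for every $K\in\Knull$,
\[
 \rat_\varphi(K,L)\le\Phi\bigl(k,m,nq/\theta(K)\bigr).
\]
\end{prop}

\begin{proof}
Write $\theta=\theta(K)$ and $\rat=\rat_\varphi(K,L)$. Let $\Omega$ be the interior of the projection of $K$ to $\R^l$, and let $K_y=\{(x,z):(x,z,y)\in K\}$. For $y\in\Omega$ this is a convex body, and we put $a(y)=a(K_y)$ and $b(y)=b(K_y)$.

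Let $\E$ and $\E_\varphi$ denote the mean over $K$ with respect to Lebesgue measure and to $\varphi$, respectively. Under either mean, the conditional distribution of $(x,z)$ given $y$ is uniform on $K_y$. Define
\[
 A=k\,\E[a]\;\E_\varphi[1/a],\qquad B=m\,\E[b]\;\E_\varphi[1/b].
\]
These numbers are positive, and Step~1 shows that they are finite.

\emph{Step 1: $\theta(A+B)\le q$.} The set $K+\eps(K_0\times\{0\})$ lies in $(1+\eps)K$, and its slice at height $y$ is $K_y+\eps K_0$. Integrating $\varphi$, using \eqref{eq:W} and letting $\eps\downarrow0$, we get
\[
 \int_\Omega\varphi(y)\,W(K_y,K_0)\dint y\le q\,\varphi(K).
\]
Fix $y\in\Omega$. Since $K$ is convex and $W$ is monotone and linear in its second argument, $(x',z',y')\mapsto W(K_y,K_{y'})$ is a non-negative concave function on $K$. By \eqref{eq:jensen} and \eqref{eq:mink},
\[
 W(K_y,K_0)\ge\theta\vol(K_y)\Bigl(k\,\frac{\E[a]}{a(y)}+m\,\frac{\E[b]}{b(y)}\Bigr).
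\]
Inserting this into the previous inequality proves the claim.

\emph{Step 2: $k^2/A+m^2/B\le n$.} Fix $y'\in\Omega$. The set $K+\eps(K_{y'}\times\{y'\})$ also lies in $(1+\eps)K$, and its slice at height $y+\eps y'$ is $K_y+\eps K_{y'}$. This time we compare volumes, and obtain
\[
 \int_\Omega W(K_y,K_{y'})\dint y\le n\vol(K).
\]
By \eqref{eq:mink} it follows that $k\,a(y')\,\E[1/a]+m\,b(y')\,\E[1/b]\le n$. Averaging over $y'$ with $\E_\varphi$ gives
\[
 k\,\E_\varphi[a]\,\E[1/a]+m\,\E_\varphi[b]\,\E[1/b]\le n.
\]
Now $\E_\varphi[a]\ge1/\E_\varphi[1/a]$ and $\E[1/a]\ge1/\E[a]$. So the first summand is at least $k^2/A$. In the same way the second is at least $m^2/B$.

\emph{Step 3: $q(1-\rat)\ge\theta B$.} Let $w(x,y)=w_{K_y}(x)$. By the Brunn--Minkowski inequality, $w$ is concave when regarded as a function on $K$. Let $D=K\cap(\{0\}\times\R^m\times\{0\})$. Then $h_D=0$ on $L$, and \eqref{eq:incl} gives
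\[
 \varphi(K+\eps D)\le\varphi(K)\bigl(\rat+(1+\eps)^q(1-\rat)\bigr).
\]
On the other hand, whenever $w(x,y)>0$, the fibre of $K+\eps D$ over $(x,y)$ has volume at least
\[
 \bigl(w(x,y)+\eps w(0,0)\bigr)^m\ge w(x,y)^m\Bigl(1+\eps m\,\frac{w(0,0)}{w(x,y)}\Bigr).
\]
We multiply by $\varphi(y)$, integrate, and let $\eps\downarrow0$. The result is
\begin{equation}\label{eq:step3}
 q(1-\rat)\ge m\,w(0,0)\,\E_\varphi[1/w].
\end{equation}
By definition, $b(y)$ is the geometric mean of $w$ over $K_y$. Hence $\E[w]\ge\E[b]$ and $\E_\varphi[1/w]\ge\E_\varphi[1/b]$. Since $w(0,0)\ge\theta\,\E[w]$ by \eqref{eq:jensen}, the claim follows.

To finish, put $t=1-\theta B/q$. Step~3 says that $\rat\le t$. Step~1 gives $t\ge\theta A/q$, so $t\in(0,1)$. By Step~2,
\[
 \frac{k^2}{t}+\frac{m^2}{1-t}\le\frac q\theta\Bigl(\frac{k^2}{A}+\frac{m^2}{B}\Bigr)\le\frac{nq}{\theta}.
\]
In particular $nq/\theta\ge(k+m)^2$, and $t\le\Phi(k,m,nq/\theta)$.
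\end{proof}

We pass to the Euclidean weight by averaging.

\begin{corollary}\label{cor:d}
Let $K\in\Knull$, let $\dim L=k\ge1$, and let $d$ be an integer with $k<d<\min\{q,n\}$. Then
\[
 \rat_q^*(K,L)\le\Phi\bigl(k,d-k,nq/\theta(K)\bigr).
\]
\end{corollary}

\begin{proof}
Since $\theta$ is linearly invariant, it suffices to bound $\rat(\dcura_{K,q},L)$. For a $d$-dimensional subspace $E$ let $\varphi_E(x)=\operatorname{dist}(x,E)^{q-n}$. This function is locally integrable because $q>d$, so it is a weight of order $q$. Its mean over the Grassmannian is rotation invariant and homogeneous, and is therefore a positive multiple of $|x|^{q-n}$. Thus it is enough to bound $\rat_{\varphi_E}(K,L)$ for almost all $E$.

Almost every $E$ satisfies $E+L^\perp=\R^n$. For such $E$ there are linear coordinates $(x,z,y)\in\R^k\times\R^{d-k}\times\R^{n-d}$ in which $E=\{y=0\}$ and $L^\perp=\{x=0\}$. In these coordinates $\varphi_E$ depends only on $y$. The assertion follows from \eqref{eq:linear} and Proposition~\ref{prop:core}.
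\end{proof}

For $q<n$ we would like to take $d=q$, which is not allowed. The next lemma makes up for this. In it we admit $L_i=\{0\}$, for which the concentration is $0$.

\begin{lemma}\label{lem:product}
For $i=1,\dots,N$ let $K_i\in\mathcal K_{(o)}^{n_i}$, let $L_i\subset\R^{n_i}$ be a subspace, and let $0<q_i<n_i$. Put $K=K_1\times\dots\times K_N$, $L=L_1\times\dots\times L_N$ and $q=\sum_iq_i$. Then
\[
 q\,\rat_q^*(K,L)\ge\sum_{i=1}^Nq_i\,\rat(\dcura_{K_i,q_i},L_i).
\]
\end{lemma}

\begin{proof}
Let $n=\sum_in_i$ and $p_i=(n_i-q_i)/2>0$. Consider the weight $\varphi(x)=\prod_i|x_i|^{-2p_i}$, which has order $q$. The Dirichlet integral known as Feynman's parameter formula states that
\[
 \varphi(x)=c\int\Bigl(\sum_i\tau_i|x_i|^2\Bigr)^{(q-n)/2}\prod_i\tau_i^{p_i-1}\dint\tau.
\]
Here $c>0$ is a constant, and the integral is over the simplex $\{\tau_i>0,\ \sum_i\tau_i=1\}$. To verify the formula, multiply the identities $|x_i|^{-2p_i}=c_i\int_0^\infty e^{-s_i|x_i|^2}s_i^{p_i-1}\dint s_i$, substitute $s_i=r\tau_i$, and integrate over $r$. Thus $\varphi$ is an integral of weights $|T\cdot|^{q-n}$ with $T\in\mathrm{GL}(n)$, and so $\rat_q^*(K,L)\ge\rat_\varphi(K,L)$.

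Let $X=(X_1,\dots,X_N)$ be a random point of $K$ with density proportional to $\varphi$. The $X_i$ are independent. Put $R_i=1/\rho_{K_i}(X_i)$, $\Gamma_i=\Gamma(K_i,L_i)$ and $\rat_i=\rat(\dcura_{K_i,q_i},L_i)$. By homogeneity, for $0\le r\le1$,
\[
 \mathbb P(R_i\le r)=r^{q_i},\qquad\mathbb P(R_i\le r,\ X_i\in\Gamma_i)=r^{q_i}\,\rat_i.
\]
Let $\mathcal A_i$ be the event that $X_i\in\Gamma_i$ and $R_i>R_j$ for all $j\ne i$. These events are disjoint, and
\[
 \mathbb P(\mathcal A_i)=\rat_i\int_0^1q_ir^{q_i-1}\,r^{q-q_i}\dint r=\frac{q_i}{q}\,\rat_i.
\]
On $\mathcal A_i$ the point $X/R_i$ belongs to $K$, and $K$ has there an outer normal $(0,\dots,u,\dots,0)$ with $u\in L_i$. Hence $X\in\Gamma(K,L)$, and $\rat_\varphi(K,L)\ge\sum_iq_i\rat_i/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q>n$, apply Corollary~\ref{cor:d} with $d=n-1$.

Let $k<q<n$. For large $N$, the integer $d_N=\lceil Nq\rceil-1$ satisfies $Nk<d_N<Nq$. We have $\theta(K^N)=\theta(K)$. So Lemma~\ref{lem:product} and Corollary~\ref{cor:d}, the latter applied in $\R^{Nn}$, give
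\begin{align*}
 \rat(\dcura_{K,q},L)\le\rat_{Nq}^*(K^N,L^N)&\le\Phi\bigl(Nk,\,d_N-Nk,\,N^2nq/\theta(K)\bigr)\\
 &=\Phi\bigl(k,\,d_N/N-k,\,nq/\theta(K)\bigr).
\end{align*}
Now let $N\to\infty$. The case $q=n$ follows by letting $q\uparrow n$, since both sides of the asserted inequality are continuous in $q$.
\end{proof}

Corollary~\ref{cor:centered} follows from the identity
\[
 \frac{k^2}t+\frac{(q-k)^2}{1-t}=q^2+\frac{(qt-k)^2}{t(1-t)},
\]
because the left-hand side is increasing for $t\ge k/q$.

\begin{rem}
The same proof removes the restriction $q>k+1$ from Theorem~\ref{thm:D}, as Eller and Henk expected. If $\gamma(-K)\subseteq K$, then $w(-\gamma x,-\gamma y)\ge\gamma w(x,y)$, and concavity gives $w(0,0)\ge\frac{2\gamma}{1+\gamma}\sup w$. So \eqref{eq:step3} yields $1-\rat_\varphi(K,L)\ge\frac{2\gamma}{1+\gamma}\frac mq$. The hypothesis on $K$ passes to linear images and Cartesian powers. Averaging and letting $N\to\infty$ as above, we obtain Theorem~\ref{thm:D} for all $k<q\le n$.
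\end{rem}

\section{Proofs of Theorems \ref{thm:sharp}, \ref{thm:fail} and \ref{thm:atom}}\label{sec:lower}

As in the symmetric case \cite{BHP,HP}, the extremal examples are strongly stretched in some directions. It is convenient to let the weight degenerate and keep the body fixed.

\begin{lemma}\label{lem:degenerate}
Let $K\in\Knull$, let $L$ be a proper subspace, and put $\Gamma=\Gamma(K,L)$.
\begin{enumerate}
\item[i)] If $P\ne0$ is an orthogonal projection of rank greater than $n-q$, then $\rat_q^*(K,L)\ge\rat_{|P\cdot|^{q-n}}(K,L)$.
\item[ii)] If $q\in\{1,\dots,n-1\}$ and $E$ is a $q$-dimensional subspace, then
\[
 \rat_q^*(K,L)\ge\frac{\haus^q(E\cap\inte(K\cap\Gamma))}{\haus^q(E\cap K)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $T_\eps=P+\eps(\mathrm{Id}-P)$ with $0<\eps<1$. Then $|Px|\le|T_\eps x|\le|x|$, and $|P\cdot|^{q-n}$ is locally integrable. Let $\eps\downarrow0$ and use dominated convergence.

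For ii), let $r=n-q$ and write points as $(x,y)\in E\times E^\perp$. The weights
\[
 \varphi_\eps(x,y)=\frac{(\eps^2|x|^2+|y|^2)^{-r/2}}{\haus^{r-1}(\sph^{r-1})\log(1/\eps)},\qquad0<\eps<1/e,
\]
are multiples of weights $|T\cdot|^{q-n}$. Fix $\delta>0$. On $\{|y|\ge\delta\}$ they tend to $0$ uniformly as $\eps\downarrow0$. For $x\ne0$,
\[
 \int_{|y|\le\delta}\varphi_\eps(x,y)\dint y=\frac1{\log(1/\eps)}\int_0^{\delta/(\eps|x|)}\frac{s^{r-1}}{(1+s^2)^{r/2}}\dint s.
\]
This expression tends to $1$, and it is bounded by the locally integrable function $2+\bigl|\log(\delta/|x|)\bigr|$. Hence the measures $\varphi_\eps$ converge vaguely to Lebesgue measure on $E$. The assertion follows because $\inte(K\cap\Gamma)$ is open and $K$ is compact.
\end{proof}

We also need a version of the divergence formula of \cite{EH}. Let $\varphi$ be a weight of order $q$, let $M=K|L$, and put
\[
 g(x)=\int_{K\cap(x+L^\perp)}\varphi\dint\haus^{n-k},\qquad x\in M.
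\]
Let $\partial M$ be the boundary of $M$ in $L$ and $\nu_M$ its outer unit normal. For $x\in\partial M$ and $0<t\le1$, the fibre of $K\cap\Gamma(K,L)$ over $tx$ is $t(K\cap(x+L^\perp))$. The integral of $\varphi$ over this fibre is $t^{q-k}g(x)$. Integrating against $t^{k-1}\ip{x}{\nu_M(x)}\dint t\dint\haus^{k-1}(x)$, we find
\begin{equation}\label{eq:div}
 q\,\rat_\varphi(K,L)=\frac{\int_{\partial M}g(x)\ip{x}{\nu_M(x)}\dint\haus^{k-1}(x)}{\int_Mg}
 =k+\frac{\int_M\ip{\nabla g(x)}{x}\dint x}{\int_Mg}.
\end{equation}
The second equality is the divergence theorem. We use it only when $g$ is an absolutely continuous function of a single coordinate.

\subsection{The range $q<n$}

\begin{lemma}\label{lem:simplex}
Let $1\le k\le q<n$ be integers, and let $m=q-k$, $\theta\in(0,1]$ and $t\in(0,1)$. Let $X$ have the beta distribution with parameters $k-1$ and $m+1$, where $X=0$ if $k=1$. Then there are a simplex $\Delta\in\Knull$ with $\theta(\Delta)=\theta$ and a subspace $L$ spanned by $k$ of its facet normals such that
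\[
 \rat_q^*(\Delta,L)\ge t\cdot\mathbb P\Bigl(\frac{kX}{t}+\frac{(m+1)(1-X)}{1-t}<\frac{n+1}{\theta}\Bigr).
\]
\end{lemma}

\begin{proof}
Split the barycentric coordinates $\lambda_i$ of an $n$-simplex $\Delta$ into groups $I_1,I_2,I_3$ of sizes $k$, $m+1$ and $n-q$. Place the origin at the point where $\lambda_i=\theta/(n+1)$ for $i\in I_1\cup I_2$ and the remaining coordinates are equal to each other. These remaining coordinates are at least $1/(n+1)$, so
\[
 \theta(\Delta)=(n+1)\min_i\lambda_i(0)=\theta.
\]
Let $L$ be spanned by the normals of the facets $\{\lambda_i=0\}$, $i\in I_1$, and put
\[
 p_1=\frac{\theta k}{(n+1)t},\qquad p_2=\frac{\theta(m+1)}{(n+1)(1-t)}.
\]

Let $\Sigma$ be the standard $q$-simplex with coordinates $s_i$, $i\in I_1\cup I_2$, and write $X(s)=\sum_{i\in I_1}s_i$. We define an injective affine map $J$ from the affine hull of $\Sigma$ into $\R^n$ by
\[
 \lambda_i(Js)=
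 \begin{cases}
  p_1s_i,&i\in I_1,\\
  p_2s_i,&i\in I_2,\\
  \bigl(1-p_1X(s)-p_2(1-X(s))\bigr)/(n-q),&i\in I_3.
 \end{cases}
\]
Let $s^0$ be the point with coordinates $t/k$ on $I_1$ and $(1-t)/(m+1)$ on $I_2$. Then $Js^0=0$. So the image $E$ of $J$ is a $q$-dimensional linear subspace, and $E\cap\Delta\subseteq J\Sigma$.

For $i\in I_1$ let $F_i$ be the facet $\{s_i=0\}$ of $\Sigma$. Let $F_i'$ be the set of its relative interior points with $p_1X(s)+p_2(1-X(s))<1$. The map $J$ sends $F_i'$ into the relative interior of the facet $\{\lambda_i=0\}$ of $\Delta$. Hence it sends the open segments from $s^0$ to $F_i'$ into $\inte(\Delta\cap\Gamma(\Delta,L))$.

The $k$ pyramids with apex $s^0$ and bases $F_i$ do not overlap, and each occupies the fraction $t/k$ of $\Sigma$. For $s$ uniformly distributed on $F_i$, the variable $X(s)$ has the stated beta distribution. So the probability in the lemma is the fraction of $F_i$ occupied by $F_i'$. Now apply Lemma~\ref{lem:degenerate}~ii).
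\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} i)]
The upper bound follows from Theorem~\ref{thm:main} and the properties of $\Phi$. For the lower bound, fix $t\in(0,1)$ with
\[
 \frac{\kappa^2}{t}+\frac{(\sigma-\kappa)^2}{1-t}<\frac\sigma\theta.
\]
The minimum of the left-hand side is $\sigma^2<\sigma/\theta$. So such $t$ exist arbitrarily close to $\Phi(\kappa,\sigma-\kappa,\sigma/\theta)$.

Suppose first that $q$ is an integer. The variable $X$ of Lemma~\ref{lem:simplex} has mean $(k-1)/q$ and variance at most $1/q$, so $X\to\kappa/\sigma$ in probability. Consequently
\[
 \frac1n\Bigl(\frac{kX}{t}+\frac{(m+1)(1-X)}{1-t}\Bigr)\longrightarrow\frac1\sigma\Bigl(\frac{\kappa^2}{t}+\frac{(\sigma-\kappa)^2}{1-t}\Bigr)<\frac1\theta
\]
in probability. The probability in the lemma thus tends to $1$, and $\liminf S_\theta(n,k,q)\ge t$.

If $q$ is not an integer, let $j=\lfloor q\rfloor$. For large $n$ we have $k\le j<n-1$. Apply Lemma~\ref{lem:product} to a body in $\R^{n-1}$ with index $j$, and to $[-1,1]$ with index $q-j$ and the zero subspace. This gives
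\[
 q\,S_\theta(n,k,q)\ge j\,S_\theta(n-1,k,j).
\]
Since $j/q\to1$, the general case follows from the integer case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail} i)]
Note that $n-k-1\ge1$. For $\eps\in(0,1)$ and $R>0$ put $w(t)=1+\eps t$, and consider the convex body
\[
 \bigl\{(t,x',z,y)\in[0,1]\times[-1,1]^{k-1}\times\R^{n-k-1}\times\R:\ |z|\le w(t),\ |y|\le R(2-t)\bigr\}.
\]
Its centroid is $(\xi,0,0,0)$, where $\xi$ does not depend on $R$. As $\eps\to0$,
\[
 \xi\longrightarrow\frac{\int_0^1t(2-t)\dint t}{\int_0^1(2-t)\dint t}=\frac49.
\]
Let $K$ be the centered translate of this body and $L$ the $(t,x')$-space. We keep using the coordinate $t\in[0,1]$.

The weight $\varphi=(|z|^2+y^2)^{(q-n)/2}$ is admissible in Lemma~\ref{lem:degenerate}~i), because $n-k>n-q$. By homogeneity its section function is
\[
 g=w(t)^{q-k}\,G\Bigl(\frac{R(2-t)}{w(t)}\Bigr),\qquad G(s)=\int_{|z|\le1,\ |y|\le s}\varphi\dint(z,y).
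\]
As $s\to\infty$, the derivative $G'(s)$ is asymptotic to a positive multiple of $s^{q-n}$. So $G(s)$ has a finite positive limit if $q<n-1$, and is asymptotic to a multiple of $\log s$ if $q=n-1$. In both cases $g/G(R)\to w^{q-k}$ uniformly as $R\to\infty$.

We pass to the limit in the middle term of \eqref{eq:div} and then apply the divergence theorem. This yields
\[
 q\,S_1(n,k,q)\ge k+(q-k)\,\eps\,\frac{\int_0^1(t-\xi)\,w(t)^{q-k-1}\dint t}{\int_0^1w(t)^{q-k}\dint t}
 =k+\frac{q-k}{18}\,\eps+o(\eps).
\]
For small $\eps$ the right-hand side exceeds $k$.
\end{proof}

\subsection{The range $q>n$}

Put $p=q-n>0$ and $m=n-k$. Let $t_0\in[0,1)$, and let $w$ be an affine function that is positive on $[t_0,1]$. Consider the convex body
\[
 \bigl\{(t,x',z)\in[t_0,1]\times\R^{k-1}\times\R^m:\ |x'|\le1-t,\ |z|\le w(t)\bigr\}.
\]
Its centroid is $(\xi,0,0)$, where $\xi$ is the mean of $t$ for the density proportional to $(1-t)^{k-1}w(t)^m$ on $[t_0,1]$.

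Translate the centroid to the origin and let $L$ be the $(t,x')$-space. The weight $|t-\xi|^p$ is admissible in Lemma~\ref{lem:degenerate}~i), and its section function is a multiple of $|t-\xi|^pw(t)^m$. Since $(t-\xi)w'=w(t)-w(\xi)$, formula \eqref{eq:div} gives
\begin{equation}\label{eq:large}
 q\,S_1(n,k,q)\ge k+p+m\,\E_*\Bigl[1-\frac{w(\xi)}{w(t)}\Bigr]=q-m\,w(\xi)\,\E_*[1/w].
\end{equation}
Here $\E_*$ is the mean for the density proportional to $|t-\xi|^p(1-t)^{k-1}w(t)^m$ on $[t_0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} ii)]
The upper bound again comes from Theorem~\ref{thm:main}.

If $\sigma=1$, the claimed limit is $\kappa$. Take a cube, a coordinate subspace $L$, and the projection $P$ onto $L^\perp$ in Lemma~\ref{lem:degenerate}~i). Then $g$ is constant, and \eqref{eq:div} gives $S_1(n,k,q)\ge k/q\to\kappa$.

Now let $\sigma>1$, and put
\[
 f(t)=|t-(1-\kappa)|^{\sigma-1}(1-t)^\kappa\,t^{1-\kappa}.
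\]
This function is strictly log-concave on $(1-\kappa,1)$ and vanishes at both endpoints. So it has a unique maximizer $t_*$ in that interval. Choose $t_0\in(0,1-\kappa)$ such that $f<f(t_*)$ on $[t_0,1-\kappa]$, and take $w(t)=t$.

We use Laplace's principle twice. It says that if continuous functions $f_n\ge0$ converge uniformly on a compact interval to a function with a unique maximizer, then the probability densities proportional to $f_n^n$ concentrate at that maximizer. Applied with the limit function $(1-t)^\kappa t^{1-\kappa}$, it shows that $\xi\to1-\kappa$. Applied with the limit function $f$, it then shows that $\E_*[1/w]\to1/t_*$. By \eqref{eq:large},
\[
 \liminf S_1(n,k,q)\ge\tau:=1-\frac{(1-\kappa)^2}{\sigma t_*}.
\]

Multiplying the equation $(\log f)'(t_*)=0$ by $t_*-(1-\kappa)$ gives
\[
 \frac{\kappa^2}{1-t_*}+\frac{(1-\kappa)^2}{t_*}=\sigma.
\]
Hence $\tau=\kappa^2/(\sigma(1-t_*))$, and therefore
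\[
 \frac{\kappa^2}{\tau}+\frac{(1-\kappa)^2}{1-\tau}=\sigma,\qquad
 \frac{\tau}{1-\tau}=\frac{\kappa^2\,t_*}{(1-\kappa)^2(1-t_*)}>\frac\kappa{1-\kappa}.
\]
The first relation says that $\tau$ gives equality in \eqref{eq:Phi} for the parameters $(\kappa,1-\kappa,\sigma)$. The second shows that $\tau>\kappa$, so $\tau$ is the larger of the two solutions. Thus $\tau=\Phi(\kappa,1-\kappa,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail} ii)]
Take $t_0=0$ and $w(t)=1+\eps t$ with $\eps>0$. By \eqref{eq:large},
\[
 q\,S_1(n,k,q)\ge k+p+m\,\eps\,\E_*\Bigl[\frac{t-\xi}{w(t)}\Bigr].
\]
As $\eps\to0$ we have $\xi\to\xi_0=1/(k+1)$, and $\xi_0<1/2$ because $k\ge2$. Let $h(s)=(1-\xi_0-s)^{k-1}$ on $[-\xi_0,1-\xi_0]$ and $h=0$ elsewhere. The mean above tends to a positive multiple of $\int s|s|^ph(s)\dint s$, so it suffices to show that this integral is positive.

The function $h(s)-h(-s)$ is negative on $(0,\xi_0)$, positive on $(\xi_0,1-\xi_0)$, and zero for larger $s$. Since $\int s\,h(s)\dint s=0$, we conclude that
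\[
 \int s|s|^ph(s)\dint s=\int_0^\infty s\,(s^p-\xi_0^p)\bigl(h(s)-h(-s)\bigr)\dint s>0.\qedhere
\]
\end{proof}

\subsection{A single direction}

Here we rely on Gr\"unbaum's inequality for sections, proved by Myroshnychenko, Stephen and Zhang \cite{MSZ}. It states that if $K\in\Kcn$, $E$ is a $q$-dimensional subspace and $v\in E\setminus\{0\}$, then
\begin{equation}\label{eq:MSZ}
 \haus^q\bigl(\{x\in K\cap E:\ip xv\le0\}\bigr)\ge\Bigl(\frac q{n+1}\Bigr)^q\haus^q(K\cap E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:atom}]
Let $\Gamma=\Gamma(K,\{u\})$, and let $E$ be a $q$-dimensional subspace not contained in $u^\perp$. Put
\[
 C=K\cap E,\qquad D=\{x\in C:\ip xu\le0\},\qquad t_E=\frac{\haus^q(C\cap\Gamma)}{\haus^q(C)}.
\]
We bound the volume of $C+\eps D$ from below by \eqref{eq:MSZ} and the Brunn--Minkowski inequality in $E$, and from above by \eqref{eq:incl}. This gives
\[
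 \Bigl(1+\frac{\eps q}{n+1}\Bigr)^q\le\frac{\haus^q(C+\eps D)}{\haus^q(C)}\le t_E+(1+\eps)^q(1-t_E).
\]
Letting $\eps\downarrow0$, we obtain $t_E\le1-q/(n+1)$.

For a Borel set $A$, polar coordinates show that the mean of $\haus^q(A\cap E)$ over all $E$ is a constant multiple of $\int_A|x|^{q-n}\dint x$. By \eqref{eq:cone}, the ratio $\dcura_{K,q}(\{u\})/\dcura_{K,q}(\sph^{n-1})$ is therefore a weighted mean of the numbers $t_E$. This proves the inequality.

For $q=n$, equality holds at the facet normals of a centered simplex. For $q<n$, apply Lemma~\ref{lem:simplex} with $k=1$, $\theta=1$ and any $t<1-q/(n+1)$. The probability in the lemma equals $1$, so $\rat_q^*(\Delta,L)\ge t$. The dual curvature measure of a simplex is carried by its facet normals, and no two of them are opposite. Hence, for every linear image of $\Delta$, the whole mass on the corresponding line sits at one point. This shows that the constant is optimal.
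\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} K.~J. B\"or\"oczky and M.~Henk, Cone-volume measure of general centered convex bodies, \emph{Adv. Math.} 286 (2016), 703--721.

\bibitem{BHP} K.~J. B\"or\"oczky, M.~Henk and H.~Pollehn, Subspace concentration of dual curvature measures of symmetric convex bodies, \emph{J. Differential Geom.} 109 (2018), 411--429.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang, The logarithmic Minkowski problem, \emph{J. Amer. Math. Soc.} 26 (2013), 831--852.

\bibitem{BLYZZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang, G.~Zhang and Y.~Zhao, The dual Minkowski problem for symmetric convex bodies, \emph{Adv. Math.} 356 (2019), 106805.

\bibitem{BMZ} K.~J. B\"or\"oczky, S.~Mui and G.~Zhang, The weighted dual Minkowski problem under group symmetry, arXiv:2609.20047.

\bibitem{EF} K.~Eller and A.~Freyer, The affine subspace concentration inequality for centered convex bodies, arXiv:2407.17799.

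\bibitem{EH} K.~Eller and M.~Henk, On subspace concentration for dual curvature measures, arXiv:2302.09917.

\bibitem{FGR} M.~Fradelizi, L.~Gavalakis and M.~Rapaport, Entropic versions of Bergstr\"om's and Bonnesen's inequalities, arXiv:2501.10309.

\bibitem{FHK} A.~Freyer, M.~Henk and C.~Kipp, Affine subspace concentration conditions for centered polytopes, arXiv:2207.08477.

\bibitem{HL} M.~Henk and E.~Linke, Cone-volume measures of polytopes, \emph{Adv. Math.} 253 (2014), 50--62.

\bibitem{HP} M.~Henk and H.~Pollehn, Necessary subspace concentration conditions for the even dual Minkowski problem, \emph{Adv. Math.} 323 (2018), 114--141.

\bibitem{HLYZ} Y.~Huang, E.~Lutwak, D.~Yang and G.~Zhang, Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems, \emph{Acta Math.} 216 (2016), 325--388.

\bibitem{Kn} H.~Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} 4 (1957), 39--52.

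\bibitem{MSZ} S.~Myroshnychenko, M.~Stephen and N.~Zhang, Gr\"unbaum's inequality for sections, \emph{J. Funct. Anal.} 275 (2018), 2516--2537.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\bibitem{Shan} J.~Shan, The dual Minkowski problem under group actions, arXiv:2605.15891.

\bibitem{Zhao17} Y.~Zhao, The dual Minkowski problem for negative indices, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Art.~18.

\bibitem{Zhao18} Y.~Zhao, Existence of solutions to the even dual Minkowski problem, \emph{J. Differential Geom.} 110 (2018), 543--572.

\end{thebibliography}

\end{document}
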